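\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{The critical coefficient in the radial Keller-Segel system with logarithmic sensitivity: a transition at dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that the Sobolev exponent $\frac{n+2}{n-2}$ is the critical chemotactic coefficient for radial solutions of the logarithmic Keller-Segel system with a rapidly relaxing signal if and only if $3\le n\le6$. In these dimensions, for each smaller coefficient, all radial solutions are global and bounded once the relaxation time $\tau\ge0$ lies below a bound which does not depend on the data. For $n\ge7$, solutions which blow up in finite time are constructed for a whole interval of coefficients below the Sobolev exponent. The construction works in any smooth bounded domain and for all $\tau<\frac{n^2-2n+4}{6n}$. In particular, it covers the standard parabolic-parabolic system for every $n\ge8$.
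\\\\
{\bf Keywords}: blow-up; chemotaxis; critical exponent; Liouville theorem; logarithmic sensitivity.\\
MSC 2020: 35B33, 35B44, 35B53, 35C06, 92C17.
\end{abstract}

\section{Introduction}

Cells which obey the Weber-Fechner law react to relative changes of a signal. An aggregate of such cells thus gains no extra attractive power from being heavy, and its fate is governed by the strength of the response instead of the mass. The corresponding Keller-Segel model \cite{KS71} is
\begin{equation}\label{KS}
\begin{cases}
\partial_tu=\nabla\cdot\left(\nabla u-\chi\frac uv\nabla v\right)&\text{in }\Omega\times(0,T),\\
\tau\partial_tv=\Delta v-v+u&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $\chi>0$ and $\tau\ge0$. The central problem for \eqref{KS} is to find the value of $\chi$ at which singularities become possible.

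In the plane there is no such value, see \cite{FS16a} for $\tau=0$ and the recent preprint \cite{AH} for $\tau=1$. For $n\ge3$ the known results leave a wide gap. Nagai and Senba \cite{NS} considered radial solutions with $\tau=0$ and obtained global existence for $\chi<\frac2{n-2}$ and blow-up for $\chi>\frac{2n}{n-2}$. If $\tau=1$, solutions are global and bounded for $\chi<\sqrt{2/n}$ \cite{W11,F15}, and they are global in convex domains for $\chi\le4/n$ \cite{AKL}. Fujie and Senba \cite{FS18} reached $\chi<\frac n{n-2}$ when the cells are much faster than the signal, and this value has been conjectured to be critical. It also limits the generalised solution theories in \cite{LW,Black}. Zhigun \cite{Zh} constructed global supersolutions for $\tau=1$ and every $\chi$ by admitting a defect measure in the second equation. Her result raises the question of when a concept weaker than the classical one is really needed.

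We answer this question for radial solutions and a fast signal in dimensions three to six, and we show that the answer changes in dimension seven. Put
\[
d:=n-2,\qquad \chi_S:=\frac{n+2}{n-2}.
\]
For $\chi=\chi_S$ and without the term $-v$, the equations in \eqref{KS} have the steady state
\begin{equation}\label{bubble}
v=(1+|x|^2)^{-d/2},\qquad u=nd\,v^{\chi_S}\qquad\text{in }\R^n.
\end{equation}
We call its rescalings bubbles. The following heuristic picture, which is not used in the proofs, explains the role of the dimension. If $\chi<\chi_S$, an isolated bubble spreads. Now place a bubble of width $\lambda$ in a background of signal which dominates beyond a radius $\rho\gg\lambda$. The background weakens the attraction in the core, an effect of size $(\lambda/\rho)^{n-2}$. It also lets cells escape from the tail. This second effect has size $(\lambda/\rho)^4$, and it makes the bubble {\it narrower}. It prevails exactly when $n\ge7$. An aggregate can then become singular by evaporating.

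The boundedness proof has two main ingredients. One is a bound for $\partial_t\ln v$ which is uniform as $\tau\to0$. We derive it from the Li-Yau inequality \cite{LY}. The other is a Harnack-type inequality for the logarithmic derivative of the mass function of J\"ager and Luckhaus \cite{JL}, which yields a Liouville theorem. The two are combined by the rescaling method of Gidas and Spruck \cite{GS}, see also \cite{PQS}. For blow-up, we find backward self-similar profiles by shooting, with the signs supplied by an identity of Pohozaev type \cite{Po}. We then transplant the profiles to bounded domains by adjusting finitely many unstable modes. This last strategy is known from the stability theory of self-similar blow-up, see \cite{Do,CRS} and, for the classical Keller-Segel system, \cite{GlS,CZ}.

{\it Section \ref{SecRes}} states the results. {\it Section \ref{SecEst}} provides the estimates needed for the proof of {\it Theorem \ref{ThB}} in {\it Section \ref{SecB}}. The profiles are constructed in {\it Section \ref{SecP}}, and {\it Theorem \ref{ThS}} is proved in {\it Section \ref{SecS}}. {\it Appendix \ref{App}} deals with heat kernel bounds.

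\section{Classical solutions to (\ref{KS}) and the critical coefficient}\label{SecRes}

From now on $n\ge3$, and the data satisfy
\begin{equation}\label{data}
0\le u_0\in C(\overline\Omega),\quad u_0\not\equiv0,\qquad 0<v_0\in C^1(\overline\Omega).
\end{equation}
We write
\[
w:=\frac uv,\qquad b:=\nabla\ln v.
\]

\begin{Remark}[Local theory]\label{local}
We use the following standard facts, cf.\ \cite{NS,W11,F15,BBTW}. There is a unique classical solution on a maximal interval $[0,T_{max})$. It is smooth and positive in $\overline\Omega\times(0,T_{max})$, conserves $\int_\Omega u$, inherits radial symmetry, and depends continuously on the data on compact time intervals. If $b$ is bounded in $\Omega\times(t_0,T_{max})$ for some $t_0<T_{max}$, then $T_{max}=\infty$, and $u$ and $v$ are bounded.
\end{Remark}

\begin{Definition}[Critical coefficient]
A number $\chi>0$ is \underline{subcritical} if there is $\tau_0=\tau_0(n,\chi)>0$ with the following property: for every ball $\Omega$, every $\tau\in[0,\tau_0]$ and all radial data as in \eqref{data}, the solution of \eqref{KS} is global and bounded. The \underline{critical coefficient} $\chi_c(n)$ is the infimum of all $\chi>0$ which are not subcritical.
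\end{Definition}

\begin{Theorem}[Boundedness]\label{ThB}
Every $\chi\in(0,\chi_n)$ is subcritical, where
\[
\chi_n:=\begin{cases}\frac{n+2}{n-2}&\text{if }3\le n\le6,\\[2pt] \frac{16}{n+2}&\text{if }n\ge7.\end{cases}
\]
\end{Theorem}

The singular solutions are described in terms of
\[
\ell=\ell(x,t):=\sqrt{|x|^2+T-t}.
\]

\begin{Theorem}[Blow-up]\label{ThS}
Let $\Omega\ni0$ be a smooth bounded domain. Assume one of the following:
\begin{enumerate}
\item[(i)] $n\ge7$, \ $0\le\tau<\tau_n:=\frac{n^2-2n+4}{6n}$, \ and $\chi_S-\delta_0<\chi<\chi_S$, where $\delta_0=\delta_0(n,\tau)>0$ is sufficiently small;
\item[(ii)] $n\ge3$, \ $\tau=0$, \ and $\chi>\chi_S$.
\end{enumerate}
Then there are $\beta\in(0,d/2)$ and $C>0$ such that for every sufficiently small $T>0$ some solution of \eqref{KS} with smooth positive data has $T_{max}=T$ and satisfies
\[
C^{-1}\le\ell^{2+2\beta}u\le C,\qquad C^{-1}\le\ell^{2\beta}v\le C\qquad\text{in }\Omega\times[0,T).
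\]
If $\Omega$ is a ball centred at $0$, the solution can be chosen radial.
\end{Theorem}

Together the two theorems give:

\begin{Corollary}[Transition at dimension seven]
It holds that
\[
\chi_c(n)=\frac{n+2}{n-2}\quad\text{for }3\le n\le6,\qquad\qquad \frac{16}{n+2}\le\chi_c(n)<\frac{n+2}{n-2}\quad\text{for }n\ge7.
\]
\end{Corollary}

\begin{Remark}[Comparison with earlier results]~
\begin{enumerate}
\item For $n=3$ the gap $2\le\chi\le6$ left in \cite{NS} closes at $\chi=5$. For $3\le n\le11$ we have $\chi_n>\frac n{n-2}$, so the latter value is not critical in the present setting.
\item Since $\tau_n>1$ for $n\ge8$, {\it Theorem \ref{ThS}} applies to the system studied in \cite{LW,Zh}. In these dimensions a nonclassical solution concept is therefore needed already below the Sobolev exponent.
\item A small relaxation time of the signal was used for radial solutions in the plane in \cite{FS16b}. The bound $\tau_0$ in {\it Theorem \ref{ThB}} depends neither on the data nor on the ball.
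\end{enumerate}
\end{Remark}

\begin{Remark}[What is not proved]
The number $\tau_0$ comes from a compactness argument, and we do not show that it stays away from zero as $\chi\uparrow\chi_n$. We do not determine the threshold for $\tau=1$ or for nonradial solutions, nor the value of $\chi_c(n)$ for $n\ge7$.
\end{Remark}

\begin{Remark}[Notation]
Positive constants $c,C$ may change from line to line, $f\asymp g$ means $C^{-1}g\le f\le Cg$, and $\jb y:=\sqrt{1+|y|^2}$. For functions of a radial variable $r$, a prime always denotes the {\bf logarithmic} derivative $r\partial_r$.
\end{Remark}

\section{A priori estimates}\label{SecEst}

\subsection{The time derivative of the signal}

The second equation in \eqref{KS} suggests that $\partial_t\ln v$ may be of order $1/\tau$. We show that this does not happen. Let $\Omega$ be convex and $0\le\tau\le\frac12$. After a shift in time, the solution is smooth and positive up to $t=0$. Define
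\[
\Pi:=\partial_tv+\frac u{1-\tau},\qquad N_0:=1+\sup_\Omega\frac{|\Pi|}{v}(\cdot,0),\qquad N(t):=\max\Big\{N_0,\ \sup_{\Omega\times[0,t]}(w+|b|^2)\Big\}.
\]

\begin{Lemma}\label{slow}
There is $C_1=C_1(n,\chi)$ such that $|\partial_t\ln v(\cdot,t)|\le C_1N(t)$ for all $t\in(0,T_{max})$.
\end{Lemma}

\begin{proof}
Differentiation of the second equation gives $(\tau\partial_t+1-\Delta)\partial_tv=\partial_tu$. Using the first equation we obtain
\[
(\tau\partial_t+1-\Delta)\Pi=\frac{u-\chi\nabla\cdot(ub)}{1-\tau},\qquad\partial_\nu\Pi=0.
\]
Fix $t$ and put $N:=N(t)$, $h:=1/N$ and $S:=t/\tau$. If $\tau=0$, then $S=\infty$ and the terms containing $e^{-S}$ are absent. Let $P_s$ be the Neumann heat semigroup, $K_s$ its kernel, and
\[
Q_sf(x):=\int_\Omega|\nabla_yK_s(x,y)|f(y)\,dy.
\]
For $0\le s_1\le S$, Duhamel's formula reads
\begin{equation}\label{duh}
v(t)=e^{-s_1}P_{s_1}v(t-\tau s_1)+\int_0^{s_1}e^{-s}P_su(t-\tau s)\,ds.
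\end{equation}
Each term on the right is therefore at most $v(t)$. The corresponding formula for $\Pi$ yields
\begin{equation}\label{Pi}
|\Pi(t)|\le(N_0+2)v(t)+2\chi\sqrt N\int_0^Se^{-s}Q_su(t-\tau s)\,ds.
\end{equation}

For $s\le\min\{h,S\}$ we use $u\le Nv$, \eqref{LY2} and \eqref{duh} to get
\[
e^{-s}Q_su(t-\tau s)\le CNs^{-1/2}e^{-s}P_sv(t-\tau s)\le CNs^{-1/2}v(t).
\]
These $s$ contribute at most $C\sqrt Nv(t)$ to the integral in \eqref{Pi}. If $S>h$, put
\[
\tilde v:=\int_h^Se^{-s}P_su(t-\tau s)\,ds=e^{-h}P_hv(t-\tau h)-e^{-S}P_Sv(0).
\]
Then $\tilde v\le v(t)$. Applying \eqref{LY2} to both terms on the right, we find $|\Delta\tilde v|\le CNv(t)$. Now \eqref{LY1} and the Cauchy-Schwarz inequality give
\[
\Big(\int_h^Se^{-s}Q_su(t-\tau s)\,ds\Big)^2\le\tilde v\Big(\Delta\tilde v+\frac n{2h}\tilde v\Big)\le CNv(t)^2.
\]
Thus $|\Pi|\le CNv$. Since $u\le Nv$, the lemma follows.
\end{proof}

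\subsection{A Liouville theorem}

We consider positive radial solutions of
\begin{equation}\label{lim}
\partial_tu=\nabla\cdot(\nabla u-\chi u\nabla\ln v),\qquad-\Delta v=u\qquad\text{in }\R^n,
\end{equation}
with $u\in C^{2,1}$ and with $v$ and $\nabla v$ continuous. Put
\[
m(r,t):=\int_0^ru(z,t)z^{n-1}dz,\qquad\mu:=\frac{m'}m>0,\qquad\sigma:=-\frac{v'}v=\frac m{r^dv}.
\]
The function $\mu$ is continuous up to $r=0$, where it equals $n$. Since $v$ is positive,
\begin{equation}\label{vlow}
v(r,t)\ge\int_r^\infty m(z,t)z^{1-n}dz\ge\frac{m(r,t)}{d\,r^d},\qquad\text{so that}\quad0<\sigma\le d.
\end{equation}
The definition of $\sigma$ and the first equation in \eqref{lim} give
\begin{equation}\label{sig}
\sigma'=\sigma(\sigma+\mu-d),\qquad r^2\partial_t\ln m=F:=\mu'+\mu(\mu-n+\chi\sigma).
\end{equation}
Hence $r^2\partial_t\mu=F'-2F$, that is,
\begin{equation}\label{mu}
r^2\partial_t\mu=\mu''+(2\mu-n-2)\mu'+2\mu(n-\mu)+\chi\sigma\big(\mu'+\mu(\sigma+\mu-n)\big).
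\end{equation}

\begin{Lemma}[Harnack-type inequality]\label{harn}
Let $0<\chi<\chi_n$. There are $\kappa\in(0,1)$ and $c_0>0$, depending only on $n$ and $\chi$, such that every solution as above in $\R^n\times[0,T]$ satisfies
\[
\mu(r,t)>\frac{nc_0t}{c_0t+r^2}-\kappa\qquad\text{for }r\ge0,\ 0<t\le T.
\]
\end{Lemma}

\begin{proof}
Put $a:=r^2/(c_0t+r^2)$, so that $a'=2a(1-a)$. The right-hand side is $\underline\mu:=n(1-a)-\kappa$. The set where $\underline\mu\ge0$ is bounded and shrinks to the origin as $t\to0$. So if the claim fails, there is a first time $t_0>0$ at which $\mu=\underline\mu$ at some $r_0>0$. At this time $\mu\ge\underline\mu$ for all $r$.

We first show that
\begin{equation}\label{sigup}
\sigma(\cdot,t_0)<\overline\sigma:=da+\kappa.
\end{equation}
This holds for large $r$ by \eqref{vlow}. At the largest zero of $\overline\sigma-\sigma$ we would have $\sigma'\le\overline\sigma'$. But there \eqref{sig} gives
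\[
\sigma'\ge\overline\sigma(\overline\sigma+\underline\mu-d)=2(1-a)\overline\sigma>\overline\sigma'.
\]
This proves \eqref{sigup}.

At $(r_0,t_0)$ we have
\[
n(1-a)=\mu+\kappa,\qquad\mu'=-2a(\mu+\kappa),\qquad\mu''\ge-4a(1-2a)(\mu+\kappa).
\]
Inserting this into \eqref{mu} yields $r^2\partial_t\mu\ge\mu I_1+\kappa aI_2$, where
\begin{align*}
I_1&:=4(n+2)a^2+4\kappa a+2\kappa-\chi\sigma\big((n+2)a+\kappa-\sigma\big),\\
I_2&:=4(n+2)a+4\kappa-2n-2\chi\sigma.
\end{align*}
The dimension enters through the identity
\[
\max_{0\le z\le da}z\big((n+2)a-z\big)=\frac{4(n+2)}{\chi_n}\,a^2.
\]
Indeed, the maximum is attained at $z=da$ if $n\le6$, and at $z=(n+2)a/2$ otherwise. With $\varepsilon:=4(n+2)(1-\chi/\chi_n)>0$, inequality \eqref{sigup} therefore implies
\[
I_1\ge\varepsilon a^2-C\kappa a-C\kappa^2+2\kappa.
\]
Further, $\chi_n\le\chi_S$ for all $n$, so that $\chi d\le n+2$. For small $\kappa$ it follows that
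\[
I_2\ge4-2(n+2)(1-a)-C\kappa\ge3-C\mu.
\]
By Young's inequality, a sufficiently small $\kappa$ gives
\[
r^2\partial_t\mu\ge\mu\big(\varepsilon a^2-C\kappa a-C\kappa^2+2\kappa\big)+3\kappa a\ge\kappa(\mu+3a)\ge2\kappa.
\]
At a first contact, however, $r^2\partial_t\mu\le r^2\partial_t\underline\mu=nc_0a^2$. The choice $c_0:=\kappa/n$ gives a contradiction.
\end{proof}

\begin{Corollary}\label{liou}
If $0<\chi<\chi_n$, then \eqref{lim} has no positive radial solution in $\R^n\times(-\infty,0]$.
\end{Corollary}

\begin{proof}
Apply {\it Lemma \ref{harn}} on $[-T,0]$ and let $T\to\infty$. We obtain $\mu(\cdot,0)\ge n-\kappa$, and hence $m(r,0)\ge cr^{n-\kappa}$ for $r\ge1$. The integral in \eqref{vlow} then diverges.
\end{proof}

\section{Bounded solutions to (\ref{KS}): proof of {\it Theorem \ref{ThB}}}\label{SecB}

Suppose that some $\chi<\chi_n$ is not subcritical. By {\it Remark \ref{local}}, there are $\tau_j\to0$ and radial solutions in balls $B_{R_j}$ for each of which the function $N$ is unbounded. For the $j$-th solution we can therefore choose $(x_j,t_j)$ such that
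\[
(w+|b|^2)(x_j,t_j)=N(t_j)=:\lambda_j^{-2},\qquad\lambda_j\le\tfrac1j\min\{1,R_j,\sqrt{t_j}\}.
\]
We rescale this solution by setting
\[
(u_j,v_j)(x,t):=\frac{(\lambda_j^2u,v)(\lambda_jx,t_j+\lambda_j^2t)}{v(x_j,t_j)},\qquad r_j:=\frac{|x_j|}{\lambda_j}.
\]
For $-j^2<t\le0$, {\it Lemma \ref{slow}} gives
\begin{equation}\label{resc}
\frac{u_j}{v_j}+|\nabla\ln v_j|^2\le1,\qquad|\partial_t\ln v_j|\le C_1,\qquad|\Delta v_j+u_j|\le(\lambda_j^2+C_1\tau_j)v_j.
\end{equation}
At $|x|=r_j$, $t=0$ the first inequality is an equality, and $v_j=1$.

At bounded distance from that point, $\ln v_j$ is uniformly bounded and Lipschitz continuous, and $v_j(\cdot,t)$ is bounded in $W^{2,p}$ for every $p<\infty$. Moreover, $u_j$ is a bounded solution of a linear equation with bounded drift. It is thus uniformly H\"older continuous, up to the boundary if the latter is nearby \cite{LSU}. Along a subsequence, $u_j$, $v_j$ and $\nabla v_j$ therefore converge locally uniformly around that point. The equality in \eqref{resc} persists in the limit $(u,v)$.

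Assume first that $r_j\to\infty$. We take $t=0$ and use the variable $z=|x|-r_j$. The limit satisfies $v>0$ and $-\partial_z^2v=u\ge0$, either in $\R$, or in $(-\infty,z_0]$ with $\partial_zv(z_0)=0$. A positive concave function of this kind is constant. Then $u=0$ as well, which contradicts the equality in \eqref{resc}.

We may thus assume that $r_j$ converges. Now $(u,v)$ is a radial weak solution of \eqref{lim} in $\R^n\times(-\infty,0]$ with $v>0$. Both $b$ and $\nabla\cdot b=-w-|b|^2$ are bounded and locally H\"older continuous, so $u\in C^{2,1}$ by Schauder theory. Suppose that $u$ vanishes at some point. By the strong maximum principle it vanishes identically up to that time. Since $u\le v\le Ce^{|x|+C_1|t|}$, we can test its equation with $e^{-2\jb x}$, and Gronwall's lemma shows that $u\equiv0$. Then $v(\cdot,0)$ is positive and harmonic, hence constant, and we arrive at the same contradiction as before. Therefore $u>0$. This contradicts {\it Corollary \ref{liou}} and proves {\it Theorem \ref{ThB}}.

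\section{Self-similar profiles}\label{SecP}

Let $0<\beta<d/2$. We call a pair of smooth positive radial functions $(U,V)$ in $\R^n$ a {\it profile} if
\begin{equation}\label{decay}
U\asymp\jb y^{-2-2\beta},\qquad V\asymp\jb y^{-2\beta},\qquad|\nabla V|\le C\jb y^{-1-2\beta},
\end{equation}
and if the functions
\begin{equation}\label{ss}
u_*:=(T-t)^{-1-\beta}U(y),\qquad v_*:=(T-t)^{-\beta}V(y),\qquad y:=\frac x{\sqrt{T-t}},
\end{equation}
satisfy the first equation in \eqref{KS} and $\tau\partial_tv_*=\Delta v_*+u_*$ in $\R^n\times(-\infty,T)$. In this section we prove:

\begin{Lemma}\label{prof}
In both cases of {\it Theorem \ref{ThS}} a profile exists for some $\beta\in(0,d/2)$.
\end{Lemma}

\subsection{Reduction to a first order system}

For the rest of the section $y>0$ is the radial variable, and $\alpha:=d/2-\beta$. Put
\[
M:=\int_0^yU(z)z^{n-1}dz,\qquad\mu:=\frac{M'}M,\qquad\sigma:=-\frac{V'}V,\qquad\zeta:=\frac M{y^dV},\qquad j:=\frac{\zeta-\sigma}{y^2}.
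\]
The equations for \eqref{ss}, the first of them integrated over balls, become
\begin{subequations}\label{ode}
\begin{align}
\mu'&=\mu(n-\mu-\chi\sigma)+y^2\left(\tfrac\mu2-\alpha\right),\label{ode1}\\
\zeta'&=\zeta(\mu+\sigma-d),\label{ode2}\\
j'&=(\sigma-n)j-\tfrac\tau2(\sigma-2\beta),\qquad\text{where }\sigma=\zeta-y^2j.\label{ode3}
\end{align}
\end{subequations}
Given \eqref{ode2}, equation \eqref{ode3} is equivalent to
\begin{equation}\label{ode4}
\sigma'=\sigma^2-d\sigma+\mu\zeta+\tfrac\tau2y^2(\sigma-2\beta).
\end{equation}
We follow solutions {\it inwards}, that is, for decreasing $y$. Positivity of $\mu$ and $\zeta$ is preserved in this direction, because $\mu'<0$ at a zero of $\mu$.

It suffices to find a solution on $(0,\infty)$ with $\mu,\zeta>0$, with $j$ bounded, and with
\begin{equation}\label{bc}
|\mu-n|+\zeta=O(y)\quad(y\to0),\qquad|\mu-2\alpha|+|\sigma-2\beta|=O(y^{-2})\quad(y\to\infty).
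\end{equation}
Indeed, define $M>0$ by $M'=\mu M$, and set $U:=\mu M/y^n$ and $V:=M/(y^d\zeta)$. Then
\[
V'=-\sigma V,\qquad U'=\big(-\chi\sigma+y^2(\tfrac12-\tfrac\alpha\mu)\big)U.
\]
So $U$ and $V$ are positive and Lipschitz continuous at the origin, and \eqref{decay} follows from \eqref{bc}. They solve the profile equations weakly in $\R^n$ and are smooth by elliptic regularity.

In case (ii) there is an explicit solution. Let
\[
\beta:=\frac2{\chi-1},\qquad c_1:=\frac{2(d-2\beta)}{1+\beta},\qquad a:=\frac{y^2}{c_1+y^2}.
\]
Note that $c_1>0$ precisely when $\chi>\chi_S$. Using $a'=2a(1-a)$ and $\chi\beta=\beta+2$, one checks that
\[
\mu=n-2(1+\beta)a,\qquad\zeta=2\beta a,\qquad j=0
\]
satisfy \eqref{ode} and \eqref{bc}. This is an analogue of the explicit solution of the classical system in \cite{Br}.

From now on we deal with case (i). We fix $n\ge7$ and $\tau\in[0,\tau_n)$, and treat $\beta$ and $\delta:=\chi_S-\chi\ge0$ as small parameters.

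\subsection{Solutions near infinity}

Write $\sigma=2\beta\hat\sigma$ and $\zeta=2\beta\hat\zeta$. For $\tau>0$ we take a parameter $A$ from a compact interval $[A_-,A_+]\subset(0,\infty)$ and put \eqref{ode1}, \eqref{ode4}, \eqref{ode2} into the form
\begin{align*}
\mu&=2\alpha-\int_y^\infty e^{(y^2-z^2)/4}\mu(n-\mu-2\beta\chi\hat\sigma)\frac{dz}z,\\
\hat\sigma&=1-\int_y^\infty e^{\tau(y^2-z^2)/4}\big(2\beta\hat\sigma^2-d\hat\sigma+\mu\hat\zeta\big)\frac{dz}z,\\
\hat\zeta&=A\exp\Big(-\int_y^\infty\big(\mu-2\alpha+2\beta(\hat\sigma-1)\big)\frac{dz}z\Big).
\end{align*}
For $\tau=0$ we replace the second equation by $\hat\sigma=\hat\zeta$ and fix $A=1$.

After $\hat\zeta$ is eliminated, this is a fixed point problem for $(\mu-2\alpha,\hat\sigma-1)$. We use the norm $\sup_{y\ge y_0}y^2|\mu-2\alpha|+\sup_{y\ge y_0}y^2|\hat\sigma-1|$. Since
\[
\int_y^\infty e^{\tau(y^2-z^2)/4}\frac{dz}z\le\frac2{\tau y^2},
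\]
the image of zero is bounded independently of $y_0$. On any fixed ball the Lipschitz constant is $O(y_0^{-2})$ if $\tau>0$, and at most $\frac12+\beta+O(y_0^{-2})$ if $\tau=0$. For large $y_0$ the contraction principle gives a solution which satisfies \eqref{bc} at infinity. It depends continuously on $(\beta,\delta,A)$, up to and including $\beta=0$.

At $\beta=0$ the first component $\mu_0$ solves $\mu'=\mu(n-\mu)+\frac{y^2}2(\mu-d)$. So does the function $y^2/2$. Hence $\mu_0$ exists on $(0,\infty)$ and $0<\mu_0<y^2/2$. Define $M_0$ by $M_0'=\mu_0M_0$ and $M_0\sim y^d$ at infinity. Then $M_0(0+)>0$ and $\hat\zeta=Ay^{-d}M_0$. If $\tau>0$, the linear equation for $\hat\sigma$ gives $y^d\hat\sigma=k_1-Ak_2$ with
\[
k_1:=\frac\tau2\int_y^\infty e^{\tau(y^2-z^2)/4}z^n\frac{dz}z,\qquad k_2:=\int_y^\infty e^{\tau(y^2-z^2)/4}\mu_0M_0\frac{dz}z.
\]
Both functions have finite positive limits at $0$. We can thus fix $A_\pm$ so that at $\beta=0$
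\begin{equation}\label{Apm}
\pm\lim_{y\to0}y^d(\hat\zeta-\hat\sigma)=\pm\big(A(M_0+k_2)-k_1\big)(0+)>0\qquad\text{for }A=A_\pm.
\end{equation}

Let $y_1>0$ be small, depending only on $n$ and $\tau$. For sufficiently small $\beta>0$ the solution extends to $[y_1,\infty)$. It satisfies $\mu(y_1)<y_1^2/2$, and $\zeta(y_1)\to0$ as $\beta\to0$.

\subsection{Passage through a bubble}

For $y\le y_1$ we continue $(\mu,\zeta,j)$ by a modified system. Namely, everywhere in \eqref{ode} we use
\[
\sigma:=\zeta-y^2\tilde\jmath,\qquad\tilde\jmath:=\max\{-L,\min\{j,L\}\},\qquad L:=\tau n+1.
\]
The truncation will be inactive for the solution finally selected. For $\tau=0$ we have $j\equiv0$.

Put $q:=n/d$, so that $\chi_S=2q-1$. Let $Z:=\mu+q\zeta-n$, and let $G>0$ solve $G'=(\mu-\zeta)G$. Adding \eqref{ode1} and $q$ times \eqref{ode2} gives $Z'=(\zeta-\mu)Z+\delta\mu\zeta+y^2\Lambda$, that is,
\begin{equation}\label{poh}
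(GZ)'=G\big(\delta\mu\zeta+y^2\Lambda\big),\qquad\Lambda:=(\chi\mu-q\zeta)\tilde\jmath+\tfrac\mu2-\alpha.
\end{equation}
This is our Pohozaev identity. The function $Z$ vanishes on the bubble \eqref{bubble}, which is represented by
\[
\mu_b(\xi):=\frac n{1+\xi^2},\qquad\zeta_b(\xi):=\frac{d\,\xi^2}{1+\xi^2}.
\]
We now follow the solution inwards in four steps. All estimates are uniform in $A$ and in small $\beta$ and $\delta$.

\medskip\noindent{\bf Step 1: the background.}
If $y_1$ is small, the conditions $\zeta\le d/2$ and $\mu\le2dy^2$ imply
\[
n-\mu-\chi\sigma\ge\tfrac94,\qquad-d-1\le\zeta'/\zeta\le-2.
\]
Here we used that $n-\chi_Sd/2=d/2\ge5/2$. At a point where $\mu=2dy^2$ we then have $\mu'\ge\frac94\mu-\alpha y^2>2\mu$. So the bound $\mu\le2dy^2$ persists inwards until $\zeta$ reaches $d/2$. This happens transversally at some radius $\rho$, and $\rho\to0$ as $\beta\to0$.

\medskip\noindent{\bf Step 2: the tail.}
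Put $\eta:=1/10$ and let $\beta$ be so small that $2\chi_SL\rho^2\le\eta$. For $y\le\rho$, as long as $\mu\le\eta$, equation \eqref{ode2} gives
\[
\zeta(d-2\eta-\zeta)\le-\zeta'\le\zeta(d+L\rho^2-\zeta).
\]
Consequently,
\begin{equation}\label{zeta}
\max\{d/2,\ d-2\eta-Cy/\rho\}\le\zeta\le d+L\rho^2.
\end{equation}
Since $\chi_Sd=n+2$, the upper bound yields $-\mu'\le(2+2\eta)\mu+\alpha y^2$. Together with Step 1 this implies
\[
\mu\le C\rho^2(\rho/y)^{2+2\eta}.
\]
For small $y/\rho$ the lower bound in \eqref{zeta} gives $\sigma\ge d-3\eta$. Since $\chi_S\le\frac95$ and $\delta$ is small, we then have $\chi\sigma-n\ge1$ and $-\mu'\ge\mu$. Thus $\mu$ reaches $\eta$ transversally at some radius $y_\eta\le C\rho^{21/11}$.

Define $\lambda\asymp y_\eta$ by $\mu_b(y_\eta/\lambda)=\eta$. By transversality, $\rho$ and $\lambda$ are continuous in the parameters. From \eqref{zeta} and $d-3\eta>9/2$ we obtain
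\begin{equation}\label{tail}
\lambda\le C\rho^{21/11},\qquad G(y)\le CG(y_\eta)(y_\eta/y)^{9/2}\quad\text{for }y_\eta\le y\le\rho.
\end{equation}

\medskip\noindent{\bf Step 3: the core.}
Integration of \eqref{poh} over $[y_\eta,\rho]$ shows that $|Z(y_\eta)|\le C(y_\eta/\rho+\delta+\rho^2)$. As $(\beta,\delta)\to0$, the values of $(\mu,\zeta)$ at $y_\eta$ therefore approach those of the bubble. Since $\tilde\jmath$ is bounded and $\lambda\to0$, equations \eqref{ode1}-\eqref{ode2} in the variable $\xi=y/\lambda$ tend to
\[
\mu'=\mu(n-\mu-\chi_S\zeta),\qquad\zeta'=\zeta(\mu+\zeta-d).
\]
This system is solved by $(\mu_b,\zeta_b)$. Hence
\begin{equation}\label{conv}
(\mu,\zeta)(\lambda\xi)\to(\mu_b,\zeta_b)(\xi)\quad\text{locally uniformly in }(0,\infty)\text{ as }(\beta,\delta)\to0.
\end{equation}
We normalise $G$ by $G(\lambda)=1$.

\medskip\noindent{\bf Step 4: the centre.}
Fix $\xi_1>0$ so small that, by \eqref{conv}, $|\mu-n|<\frac12$ and $\chi_S\zeta<\frac18$ at $y=\xi_1\lambda$. Let $y_e$ be the largest $y<\xi_1\lambda$ with $|\mu-n|=\frac12$, and put $y_e:=0$ if there is none. On $(y_e,\xi_1\lambda]$ we have
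\[
\zeta'\ge\zeta,\qquad G'\ge G,\qquad|\chi\sigma|\le\tfrac14.
\]
By \eqref{ode1}, an exit at $y_e>0$ is transversal. Thus $y_e$ is continuous in the parameters. At parameters with $y_e=0$ this follows from continuous dependence on compact intervals. Moreover, $y_e/\lambda\to0$ as $(\beta,\delta)\to0$, by \eqref{conv}.

If $y_e>0$, then $Z(y_e)\ne0$, because $q\zeta<\frac18$ there. If $y_e=0$, then $\zeta=O(y)$ and $(\mu-n)'=-\mu(\mu-n)+O(y)$. As $\mu$ is bounded, this forces $\mu-n=O(y)$. So $y_e=0$ implies \eqref{bc}.

Collecting the four steps, we see that $\mu$, $\zeta$ and $\Lambda$ are uniformly bounded on $(y_e,y_1]$, and that
\begin{equation}\label{all}
\sigma\le n-1,\quad|\sigma-2\beta|\le n\quad\text{on }(y_e,y_1],\qquad G(\lambda\xi)\le C\min\{\xi,\xi^{-9/2}\}\quad\text{for }\lambda\xi\in(y_e,\rho].
\end{equation}
Finally, \eqref{tail} gives
\begin{equation}\label{small}
\lambda^{-2}G(\rho)\le C(\lambda/\rho)^{5/2}\rho^{-2}\le C\rho^{3/11}\to0\qquad\text{as }\beta\to0.
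\end{equation}
This is the rigorous form of the statement that evaporation prevails for $n\ge7$.

\subsection{Shooting}

Let $V$ solve $V'=-\sigma V$ with $V(y_1)=1$, and put $D:=y^nVj$. Then \eqref{ode3} and \eqref{all} give
\begin{equation}\label{D}
D'=-\frac\tau2y^nV(\sigma-2\beta),\qquad\frac{z^nV(z)}{y^nV(y)}\le\frac zy\quad\text{for }y_e<z\le y\le y_1.
\end{equation}
Define
\begin{equation}\label{Psi}
\Psi_1:=D(y_e),\qquad\Psi_2:=(GZ)(y_e)=(GZ)(\rho)-\int_{y_e}^\rho G\big(\delta\mu\zeta+y^2\Lambda\big)\frac{dy}y,
\end{equation}
where limits are meant if $y_e=0$. By \eqref{all} and \eqref{D}, both functions are continuous in $(\beta,\delta,A)$ for $\beta>0$. By Step 4, $\Psi_2=0$ implies $y_e=0$. If $\Psi_1=0$, then
\begin{equation}\label{j}
j(y)=-\frac\tau2\int_{y_e}^y\frac{z^nV(z)}{y^nV(y)}\big(\sigma(z)-2\beta\big)\frac{dz}z,\qquad\text{so that }|j|\le\frac{\tau n}2<L,
\end{equation}
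and the truncation is inactive. A common zero of $\Psi_1$ and $\Psi_2$ thus yields a profile.

\begin{Lemma}\label{signs}~
\begin{enumerate}
\item[(a)] If $\tau>0$, then $\pm\Psi_1>0$ for $A=A_\pm$ and all small $\beta>0$ and $\delta\ge0$.
\item[(b)] For each small $\delta>0$, we have $\Psi_2<0$ for all $A$ and all sufficiently small $\beta>0$.
\item[(c)] If $\delta=0$ and $\beta>0$ is small, then $\Psi_1=0$ implies $\Psi_2>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The function $M=y^dV\zeta$ satisfies $M'=\mu M>0$. Since $y^nV\sigma=y^2M-y^{n+2}V\tilde\jmath$, we deduce from \eqref{D} that
\[
|D'|\le\tfrac\tau2\big(y^2M(y_1)+y^2|D|+2\beta y_1^{n-1}y\big).
\]
Here $M(y_1)=2\beta y_1^d\hat\zeta(y_1)$ and $D(y_1)=2\beta y_1^d(\hat\zeta-\hat\sigma)(y_1)$. Once $\beta$ is small in terms of $y_1$, both are bounded by $C\beta$ with $C$ independent of $y_1$. Gronwall's lemma gives $|\Psi_1-D(y_1)|\le Cy_1^2\beta$. So (a) follows from \eqref{Apm}, provided that $y_1$ was chosen small enough.

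(b) By \eqref{conv}, \eqref{all}, \eqref{small} and \eqref{Psi} we have $\Psi_2\le C\lambda^2-c\delta$. It remains to recall that $\lambda\to0$ as $\beta\to0$.

(c) Let $\beta\to0$ along any sequence of parameters with $\delta=0$ and $\Psi_1=0$. By \eqref{conv} and \eqref{j}, $j(\lambda\xi)$ converges to a bounded solution $j_b$ of
\[
j_b'=(\zeta_b-n)j_b-\tfrac\tau2\zeta_b.
\]
Also, $G(\lambda\xi)\to G_b(\xi):=2^{n-1}\xi^n(1+\xi^2)^{1-n}$. On the bubble we have
\[
q\zeta_b=n-\mu_b=\xi^2\mu_b,\qquad\chi_S\mu_b-q\zeta_b=q\mu_b+q(\mu_b-d).
\]
Write $[f]:=\int_0^\infty fG_b\,\xi\,d\xi$. By \eqref{all}, \eqref{small} and dominated convergence,
\[
\lambda^{-2}\Psi_2\to-I,\qquad I:=\big[q\mu_bj_b+q(\mu_b-d)j_b+\tfrac12(\mu_b-d)\big].
\]
To evaluate $I$, we integrate the identities
\[
(G_bj_b)'=-G_b\big(\xi^2\mu_bj_b+\tfrac\tau2\zeta_b\big),\qquad(\xi^2G_bj_b)'=\xi^2G_b\big((\mu_b-d)j_b-\tfrac\tau2\zeta_b\big)
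\]
against $d\xi/\xi$. The boundary terms vanish, and we get
\[
[q\mu_bj_b]=-\tfrac\tau2[\mu_b],\qquad[q(\mu_b-d)j_b]=\tfrac\tau2[n-\mu_b].
\]
In terms of Euler's Beta function,
\[
\frac{[\mu_b]}{[1]}=n\,\frac{\mathrm B(\frac{n+2}2,\frac{n-2}2)}{\mathrm B(\frac{n+2}2,\frac{n-4}2)}=\frac{n(n-4)}{2(n-1)}.
\]
Therefore
\[
2I=\big[\mu_b-d+\tau(n-2\mu_b)\big]=\frac{6n\tau-(n^2-2n+4)}{2(n-1)}\,[1].
\]
This is negative because $\tau<\tau_n$, and (c) follows.
\end{proof}

We can now complete the proof of {\it Lemma \ref{prof}}. Fix a small $\beta_+>0$ as in (c). By continuity and compactness there is $\delta_0>0$ such that the implication in (c) remains true at $\beta=\beta_+$ for all $\delta\in(0,\delta_0)$. Given such a $\delta$, choose $\beta_-\in(0,\beta_+)$ as in (b).

If $\tau=0$, then $\Psi_1\equiv0$, and $\Psi_2$ has a zero in $(\beta_-,\beta_+)$ by the intermediate value theorem. If $\tau>0$, then for a large constant $K$ the function
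\[
\widetilde\Psi_2:=\Psi_2+K(2\beta-\beta_--\beta_+)|\Psi_1|
\]
satisfies $\pm\widetilde\Psi_2>0$ for $\beta=\beta_\pm$. By (a) and the Poincar\'e-Miranda theorem, $\Psi_1$ and $\widetilde\Psi_2$ have a common zero in $[A_-,A_+]\times[\beta_-,\beta_+]$. It is a zero of $\Psi_2$ as well.

\section{Blow-up in (\ref{KS}): proof of {\it Theorem \ref{ThS}}}\label{SecS}

Let $(U,V)$ be a profile from {\it Lemma \ref{prof}}, and let $(u_*,v_*)$ be given by \eqref{ss} with $T\le1$. Put
\[
b_*:=\nabla\ln v_*,\qquad k:=2+2\beta\in(2,n),\qquad\theta:=\min\{\beta,\tfrac12\}.
\]
Choose a ball $B_{2R}\subset\Omega$ and a radial cut-off function $\omega\in C_c^\infty(B_{2R})$ with $\omega=1$ in $B_R$. Constants in this section do not depend on $T$. We use data of the form
\begin{equation}\label{ini}
u_0=T^{-1-\beta}(U+\psi_0)(x/\sqrt T),\qquad v_0=T^{-\beta}(V+\varphi_0)(x/\sqrt T).
\end{equation}
Here $(\psi_0,\varphi_0)$ is a small element of a fixed finite-dimensional space of $C_c^\infty$ functions, and $T$ is so small that the perturbation is supported in $B_{R/2}$. We shall choose it so that
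\begin{equation}\label{H}
|u-u_*|\le\tfrac12u_*\qquad\text{in }\Omega
\end{equation}
for all $t<T$. As long as \eqref{H} holds, {\it Lemma \ref{pot}} gives
\begin{equation}\label{vb}
v\asymp\ell^{2-k},\qquad|b|\le C/\ell.
\end{equation}
In particular, the solution cannot cease to exist before time $T$ while \eqref{H} holds. So \eqref{H} implies the theorem.

\medskip\noindent{\bf Step 1: equations in the whole space.}
Put $\psi:=\omega(u-u_*)$. Let $\varphi$ solve $\tau\partial_t\varphi=\Delta\varphi+\psi$ in $\R^n$, with $\varphi(0)=v_0-v_*(0)$ if $\tau>0$, and as the Newtonian potential if $\tau=0$. The remainder $e:=\omega(v-v_*)-\varphi$ has zero initial data if $\tau>0$, and
\[
\tau\partial_te-\Delta e=-\omega v-2\nabla\omega\cdot\nabla(v-v_*)-(v-v_*)\Delta\omega.
\]
Under \eqref{H} the right-hand side is $O(\ell^{\theta-k})$. Thus {\it Lemma \ref{pot}} yields
\[
|e|+\ell|\nabla e|\le C\ell^{2-k+\theta},\qquad E:=\ell^k|\psi|+\ell^{k-2}|\varphi|+\ell^{k-1}|\nabla\varphi|\le C.
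\]
In $B_R$ we have the identity
\[
ub-u_*b_*=\psi b_*+u_*\nabla\frac\varphi{v_*}+\frac{\psi v_*-u_*(\varphi+e)}v\,\nabla\frac\varphi{v_*}+\frac{uv_*}v\,\nabla\frac e{v_*}.
\]
Outside $B_R$ we have $\ell\ge R$, and the terms produced by the cut-off are bounded. Writing $\omega\Delta f=\Delta(\omega f)-2\nabla\cdot(f\nabla\omega)+f\Delta\omega$, we arrive at
\begin{equation}\label{psi}
\partial_t\psi=\Delta\psi-\chi\nabla\cdot\Big(\psi b_*+u_*\nabla\frac\varphi{v_*}\Big)+\nabla\cdot g_1+g_2\qquad\text{in }\R^n,
\end{equation}
where $\ell^{k+1}|g_1|+\ell^{k+2}|g_2|\le C(E^2+\ell^\theta)$.

We pass to the variables $y=x/\sqrt{T-t}$ and $s=\ln\frac T{T-t}$. We rescale $\psi$ and $\varphi$ as in \eqref{ss}, rescale $g_1,g_2$ accordingly, and keep the same letters. Then
\begin{equation}\label{sim}
\begin{aligned}
\partial_s\psi+\tfrac y2\cdot\nabla\psi+(1+\beta)\psi&=\Delta\psi-\chi\nabla\cdot H+\nabla\cdot g_1+g_2,\qquad H:=\psi\nabla\ln V+U\nabla\frac\varphi V,\\
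\tau\big(\partial_s\varphi+\tfrac y2\cdot\nabla\varphi+\beta\varphi\big)&=\Delta\varphi+\psi.
\end{aligned}
\end{equation}
Let $|f|_p:=\sup\jb y^p|f|$. For $\tau>0$, let $X$ be the completion of the pairs $\Phi=(\psi,\varphi)$ of $C_c^\infty$ functions in the norm
\[
\|\Phi\|:=|\psi|_{k-\theta}+|\varphi|_{k-2-\theta}+|\nabla\varphi|_{k-1-\theta}.
\]
For $\tau=0$ we keep only $\Phi=\psi$ and the first term of the norm. It controls the other two, since $2<k-\theta<n$. If $\Omega$ is a ball centred at $0$, we restrict $X$ to radial functions. Since $E\le C\|\Phi\|\jb y^\theta$ and $2\theta\le1$, we have
\begin{equation}\label{err}
|H|_{k+1-\theta}\le C\|\Phi\|,\qquad|g_1|_k+|g_2|_k\le C\big(\|\Phi\|^2+T^{\theta/2}e^{-\theta s/2}\big).
\end{equation}

\medskip\noindent{\bf Step 2: the linear flow.}
Let $\mathcal S(s)$ be the solution operator of \eqref{sim} with $g_1=g_2=0$. Let $\mathcal S_0(s)$ be the one obtained by also omitting $H$ in the first equation and $\psi$ in the second. Its components are
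\[
e^{-ks/2}\big(e^{(1-e^{-s})\Delta}\psi\big)(e^{-s/2}y),\qquad e^{-(k-2)s/2}\big(e^{(1-e^{-s})\Delta/\tau}\varphi\big)(e^{-s/2}y).
\]
For bounded times the heat semigroup is bounded in each norm $|\cdot|_p$, and one derivative costs a factor $s^{-1/2}$. Moreover, $\jb{e^{-s/2}y}^{-p}\le e^{ps/2}\jb y^{-p}$ for $p\ge0$. It follows that $\|\mathcal S_0(s)\|\le Ce^{-\theta s/2}$, and that the first component satisfies
\begin{equation}\label{free}
|\mathcal S_0(s)f|_k\le C|f|_k,\qquad|\mathcal S_0(s)\nabla\cdot f|_k\le C(1+s^{-1/2})|f|_k\qquad(s>0).
\end{equation}

Duhamel's formula and the singular Gronwall lemma show that $\mathcal S(s)$ is bounded on $X$. The difference $\mathcal S(1)-\mathcal S_0(1)$ is compact. Indeed, the omitted terms decay faster than the norm of $X$ requires, by at least one power of $\jb y$. So the part of the Duhamel integral over $[0,1-h]$ is compact by smoothing and the Arzel\`a-Ascoli theorem, while the rest has norm $O(\sqrt h)$.

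The essential spectral radius of $\mathcal S:=\mathcal S(1)$ is therefore at most $e^{-\theta/2}$. Choose $\gamma\in(0,\theta/2)$ such that the circle of radius $e^{-\gamma}$ misses the spectrum. The Riesz projection $\mathcal P$ for the spectrum outside this circle has a finite-dimensional range $X_+$. For some $\gamma_1<\gamma<\gamma_2$ it satisfies
\begin{equation}\label{dich}
\|\mathcal S^{-i}\mathcal P\|\le Ce^{\gamma_1i},\qquad\|\mathcal S^i(1-\mathcal P)\|\le Ce^{-\gamma_2i}\qquad(i=0,1,\dots).
\end{equation}
By density there is a linear map $a\mapsto\Phi_a$ from $X_+$ to the $C_c^\infty$ elements of $X$ with $\mathcal P\Phi_a=a$. We use $\Phi_a$ as the perturbation in \eqref{ini}, where
\[
\|a\|\le\varepsilon^{3/2},\qquad T^{\theta/2}\le\varepsilon^2,
\]
and $\varepsilon>0$ is small.

\medskip\noindent{\bf Step 3: propagation of \eqref{H}.}
Let $s_a\in(0,\infty]$ be the supremum of the times up to which the solution exists, \eqref{H} holds, and $e^{\gamma s}\|\Phi(s)\|\le3\varepsilon$. For $s<s_a$, \eqref{err} and \eqref{free} give
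\[
|\psi(s)|_k\le C\varepsilon^{3/2}+C\varepsilon\int_0^s\big(1+(s-z)^{-1/2}\big)e^{-\gamma z}dz\le C\varepsilon.
\]
Thus $|u-u_*|\le\frac14u_*$ in $B_R$.

Away from the origin, $u$ and $u_*$ are bounded solutions of linear equations with bounded drifts, by \eqref{vb} and \eqref{decay}. Interior estimates show that $u_*$ is H\"older continuous there, uniformly in $T$. Since $u_0=u_*(0)$ outside $B_{R/2}$, the same holds for $u$ in $\overline\Omega\setminus B_R$, up to $t=0$ \cite{LSU}. So $|u-u_*|\le CT^c\le\frac14u_*$ in this set if $T$ is small.

Consequently, $s_a<\infty$ is possible only if $e^{\gamma s_a}\|\Phi(s_a)\|=3\varepsilon$. Further, \eqref{err} and Gronwall's lemma give, for integers $i\ge0$,
\begin{equation}\label{step}
\|\Phi(s)-\mathcal S(s-i)\Phi(i)\|\le C\varepsilon^2e^{-\gamma i}\qquad\text{for }i\le s\le\min\{i+1,s_a\}.
\end{equation}

\medskip\noindent{\bf Step 4: choice of the data.}
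For $i+1\le s_a$ put $F_i:=\Phi(i+1)-\mathcal S\Phi(i)$, and put $F_i:=0$ otherwise. Define the weights
\[
\vartheta_i:=\min\Big\{1,\ \Big(2-\varepsilon^{-1}\sup_{s\le\min\{i+1,s_a\}}e^{\gamma s}\|\Phi(s)\|\Big)_+\Big\}.
\]
By Step 3 and continuous dependence on the data, each product $\vartheta_iF_i$ is continuous in $a$. By \eqref{dich} and \eqref{step}, the map
\[
a\mapsto-\sum_{i\ge0}\vartheta_i\,\mathcal S^{-i-1}\mathcal PF_i
\]
is continuous and sends the ball of radius $\varepsilon^{3/2}$ in $X_+$ into the ball of radius $C\varepsilon^2$. For small $\varepsilon$ it has a fixed point $a$ by Brouwer's theorem.

Suppose that for this $a$ the function $e^{\gamma s}\|\Phi(s)\|$ reaches $\varepsilon$. Let this first happen at $s_1\in[l,l+1)$, where $l$ is an integer. Then $\vartheta_i=1$ for $i<l$, and so
\begin{align*}
\mathcal P\Phi(l)&=\mathcal S^l\Big(a+\sum_{i<l}\mathcal S^{-i-1}\mathcal PF_i\Big)=-\sum_{i\ge l}\vartheta_i\,\mathcal S^{l-i-1}\mathcal PF_i,\\
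(1-\mathcal P)\Phi(l)&=\mathcal S^l(1-\mathcal P)\Phi_a+\sum_{i<l}\mathcal S^{l-i-1}(1-\mathcal P)F_i.
\end{align*}
From \eqref{dich} and \eqref{step} we obtain first $\|\Phi(l)\|\le C\varepsilon^{3/2}e^{-\gamma l}$ and then $e^{\gamma s_1}\|\Phi(s_1)\|\le C\varepsilon^{3/2}$. For small $\varepsilon$ this is a contradiction. Hence $s_a=\infty$, which means that \eqref{H} holds on $[0,T)$. This proves {\it Theorem \ref{ThS}}.

\appendix
\section{Bounds for the Neumann heat semigroup}\label{App}

We keep the notation $P_s$, $K_s$, $Q_s$ from {\it Lemma \ref{slow}}. If $\Omega$ is convex, the Li-Yau inequality \cite[Theorem 1.1]{LY} states that
\[
\frac{|\nabla_yK_s|^2}{K_s}\le\partial_sK_s+\frac n{2s}K_s\qquad\text{for all }s>0.
\]
By the Cauchy-Schwarz inequality, every $f\ge0$ then satisfies
\begin{equation}\label{LY1}
(Q_sf)^2\le P_sf\Big(\Delta P_sf+\frac n{2s}P_sf\Big).
\end{equation}
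Assume in addition that $|\nabla f|\le\sqrt Nf$. Since $\Delta P_sf=-\int_\Omega\nabla_yK_s\cdot\nabla f\,dy$, we get the first of the inequalities
\begin{equation}\label{LY2}
|\Delta P_sf|\le\sqrt N\,Q_sf,\qquad Q_sf\le\Big(\sqrt N+\sqrt{\tfrac n{2s}}\Big)P_sf.
\end{equation}
The second follows by inserting the first into \eqref{LY1}.

In any smooth bounded domain the following Gaussian bounds hold for $0<s\le1$, see \cite{Mo,CK}:
\begin{equation}\label{gauss}
K_s\ge cs^{-n/2}e^{-C|x-y|^2/s},\qquad K_s+\sqrt s\,|\nabla_xK_s|\le Cs^{-n/2}e^{-c|x-y|^2/s}.
\end{equation}

\begin{Lemma}\label{pot}
Let $2<p<n$, $\tau\ge0$ and $T\le1$. Let $z$ solve $\tau\partial_tz=\Delta z-z+f$ in $\Omega\times(0,T')$, $T'\le T$, with $\partial_\nu z=0$. Assume that $|f|\le\ell^{-p}$ and, if $\tau>0$, that $|z|+\ell|\nabla z|\le\ell^{2-p}$ at $t=0$. Then
\[
|z|+\ell|\nabla z|\le C\ell^{2-p}
\]
with $C$ independent of $T$ and $T'$. The same bound holds for the potential solution of $\tau\partial_tz=\Delta z+f$ in $\R^n$. If, in addition, $f\ge c\ell^{-p}$ and, for $\tau>0$, $z\ge c\ell^{2-p}$ at $t=0$, then $z\asymp\ell^{2-p}$.
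\end{Lemma}

\begin{proof}
Let $0<h<n$ and $0<a,s\le1$. By \eqref{gauss},
\[
P_s(|\cdot|^2+a)^{-h/2}\asymp(|x|^2+a+s)^{-h/2}.
\]
The upper bound also holds for the kernel $\sqrt s\,|\nabla_xK_s|$. In $\R^n$ these estimates hold for all $s>0$. We insert them into the Duhamel formula \eqref{duh} for $z$ with $s_1=S=t/\tau$. In $\Omega$, the times $s>1$ contribute only a bounded amount. The claims then follow from
\[
(\ell^2+S)^{1-p/2}+\int_0^S(\ell^2+s)^{-p/2}ds\asymp\ell^{2-p},\qquad\int_0^\infty s^{-1/2}(\ell^2+s)^{-p/2}ds\le C\ell^{1-p},
\]
except for the gradient of the initial term. For this term we use $\int\nabla_xK_S\,dy=0$ and the estimate
\[
|z(y,0)-z(x,0)|\le C\,\frac{|x-y|}{\ell(x,0)}\big(\ell(x,0)^{2-p}+\ell(y,0)^{2-p}\big).
\]
The factor $|x-y|/\sqrt S$ is absorbed by the Gaussian, and we obtain $|\nabla P_Sz(0)|\le C\ell(x,0)^{1-p}\le C\ell^{1-p}$.
\end{proof}

\end{document}
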